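# Finite-range random walks up to the boundary of their range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(n;x)$ be the transition function of a finite-range random walk on $\mathbb Z^d$. Trojan proved that the saddle-point formula for $p(n;x)$ holds outside a layer around the boundary of the range. We determine the exact width of this layer for every walk. For the simple random walk, the relative error is $O(1/(n-|x|_1))$. This is sharp and improves $O(n/(n-|x|_1)^2)$. We also prove an asymptotic formula with multiplicative error, and matching upper and lower bounds, that hold at every point, including inside the layer and on the boundary.

## 1. Introduction

### 1.1 Setting

Let $V\subset\mathbb Z^d$ be finite and not contained in an affine hyperplane, and let $P$ be its convex hull. The walk starts at $0$ and takes the step $v\in V$ with probability $p_v>0$. Let $p(n;x)$ be the probability that it is at $x$ at time $n\ge1$. We write $\mathbb N=\{0,1,\dots\}$ and identify symmetric matrices with quadratic forms.

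Put $\hat v=(1,v)\in\mathbb Z^{d+1}$. For $H\subset V$, let $\Lambda_H$ be the group generated by $\{\hat v:v\in H\}$, and let $r=[\mathbb Z^{d+1}:\Lambda_V]$. Call $b=(n,x)$ *admissible* if $b\in\Lambda_V$ and $\delta:=x/n\in P$. Otherwise $p(n;x)=0$. An admissible point is *interior* if $\delta\notin\partial P$. For an irreducible walk, $r$ is the period and $b\in\Lambda_V$ is the usual periodicity condition.

Let $b$ be admissible, and let $F$ be the smallest face of $P$ containing $\delta$. Standard exponential tilting within $F$ gives a unique vector $\mu=\mu(b)$ such that, for some $u\in\mathbb R^{d+1}$,
$$
\sum_v\mu_v\hat v=b,\qquad \mu_v=p_ve^{u\cdot\hat v}\ \ (v\in F),\qquad \mu_v=0\ \ (v\notin F). \tag{1}
$$
Thus $\mu/n$ is the tilted step law with mean $\delta$. Let $B$ be its covariance matrix. Cramér's rate function is given by $n\phi(\delta)=\sum_v\mu_v\log(\mu_v/(np_v))$. Put $\Sigma=\sum_v\mu_v\hat v\hat v^{\mathsf T}$, so that
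$$
\Sigma(u_0,u')=n(u_0+u'\cdot\delta)^2+nB(u'). \tag{2}
$$
At interior points the saddle-point approximation is
$$
G(n,x)=\frac{r\,e^{-n\phi(\delta)}}{\sqrt{\det(2\pi nB)}}=r\sqrt{\frac{2\pi n}{\det(2\pi\Sigma)}}\;e^{-n\phi(\delta)} .
$$

### 1.2 Previous results

It is classical that $p=G(1+O(1/n))$ when $\delta$ stays in a compact subset of the interior of $P$. See [TZ] for such results on lattice paths, and [TKT] for the related $A$-hypergeometric polynomials.

The best general result near the boundary that I know is due to Trojan [Tr, Theorem 3.1]. For an irreducible walk there is an exponent $\eta_0\ge1$ such that
$$
p(n;x)=G(n,x)\Big(1+O\big(n^{-1}\operatorname{dist}(\delta,\partial P)^{-2\eta_0}\big)\Big). \tag{3}
$$
For the simple random walk, the error stated there is $O(n/(n-|x|_1)^2)$. For no walk does (3) give an asymptotic equivalence within distance $O(\sqrt n)$ of $\partial(nP)$.

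More is known in special cases. In dimension one, the regime near an endpoint is classical when the two extreme steps are adjacent integers [Ga, FM]. Matching bounds on the whole range are known for particular models, such as the simple random walk on $\widetilde A_2$ buildings [AST]. For general step sets, Tate and Zelditch [TZ, Introduction, "Rare events"] expected Poisson-type asymptotics near the boundary but did not carry out the analysis.

### 1.3 New results

For $s\in\mathbb R^d$, define the *depth* of a step by $D_s(v)=\max_{w\in V}s\cdot w-s\cdot v$. Put $V_s(t)=\{v\in V:D_s(v)\le t\}$ and
$$
\alpha(s)=\min\{t:V_s(t)\text{ lies in no facet of }P\},\qquad
\beta(s)=\min\{t:\Lambda_{V_s(t)}=\Lambda_V\}.
$$
For $s\ne0$ we have $0<\alpha(s)\le\beta(s)$. Both functions are linear, with integer coefficients, on each of the closed pointed rational cones defined by an ordering of the numbers $s\cdot v$. Hence
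$$
\eta=\max_{s\ne0}\frac{\beta(s)}{\alpha(s)}
$$
is attained on one of finitely many rational rays. It is a rational number $\ge1$ that depends only on $V$.

**Theorem A (exact range of the saddle-point formula).** The following hold, with constants depending only on the walk.

1. At every interior point,
$$
\left|\frac{p(n;x)}{G(n,x)}-1\right|\le\frac{C}{n\operatorname{dist}(\delta,\partial P)^{\eta}} .
$$
2. Let $\Delta_n>0$. Then $p(n;x)/G(n,x)\to1$ as $n\to\infty$, uniformly over admissible points with $\operatorname{dist}(x,\partial(nP))\ge\Delta_n$, **if and only if** $\Delta_n/n^{1-1/\eta}\to\infty$.
3. Suppose $\eta=1$. For every integer $\ell\ge1$ and all large $n$, there is an interior point with $\operatorname{dist}(x,\partial(nP))\asymp\ell$ and $|p/G-1|\ge c/\ell$.

Trojan's exponent satisfies $\eta_0\ge\eta$ (see §4.1), so the exponent in (3) is at least halved. The simple random walk has $\eta=1$ in every dimension (§5).

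Inside the layer, $G$ must be replaced by a different formula. Let $N_v$, $v\in V$, be independent Poisson variables with means $\mu_v$. For nonempty $H\subset V$, choose a basis $f_1,\dots,f_h$ of $\Lambda_H$ and define
$$
\Psi_H=\mathbb P\Big(\sum_{v\notin H}N_v\hat v\in b+\Lambda_H\Big),\qquad
Q_H(\theta)=\min\{\Sigma(u):u\cdot f_j=\theta_j\text{ for all }j\}.
$$
The quadratic form $Q_H$ on $\mathbb R^h$ is a Schur complement of $\Sigma$. Its determinant does not depend on the basis.

**Theorem B (a formula valid everywhere).** Let $(n,x)$ be any admissible point, let $1\le T\le\max_v\mu_v$, and put $H=\{v:\mu_v\ge T\}$. Then
$$
p(n;x)=\sqrt{\frac{2\pi n}{\det(2\pi Q_H)}}\;\Psi_H\;e^{-n\phi(\delta)}\,\big(1+O(1/T)\big).
$$
The implied constant depends only on $V$, and not on the probabilities $p_v$.

The error is multiplicative even though $\Psi_H$ can be arbitrarily small. The factor $\Psi_H$ involves only the steps expected fewer than $T$ times, so a smaller $T$ gives a simpler formula and a larger $T$ a more accurate one. The choice $T=n/|V|$ is always allowed and gives relative error $O(1/n)$ on the whole range.

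To compare with $G$, let $\iota$ be the order of the torsion subgroup of $\Lambda_V/\Lambda_H$. Identify the quotient by this subgroup with $\mathbb Z^q$, where $q=d+1-h$, and let $\bar v\in\mathbb Z^q$ be the image of $\hat v$. At interior points, Theorem B reads
$$
\frac{p(n;x)}{G(n,x)}=\Theta_H\big(1+O(1/T)\big),\qquad
\Theta_H=\iota\,\Psi_H\sqrt{\det\Big(2\pi\sum_{v\notin H}\mu_v\bar v\bar v^{\mathsf T}\Big)}. \tag{4}
$$
If $q=0$, the determinant is $1$ and $\Theta_H$ is a finite sum over the characters $\chi$ of $\Lambda_V/\Lambda_H$:
$$
\Theta_H=\sum_\chi\overline{\chi(b)}\,\exp\sum_{v\notin H}\mu_v\big(\chi(\hat v)-1\big).
$$

Finally, with the conventions $0^0=1$ and $\max\emptyset=0$, put
$$
\omega(n,x)=\max\Big\{\prod_v\min(1,\mu_v)^{k_v}:k\in\mathbb N^V,\ \sum_vk_v\hat v=b\Big\}.
$$

**Theorem C (global two-sided bounds).** At every admissible point, with constants depending only on $V$,
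$$
p(n;x)\asymp\frac{\omega(n,x)\,e^{-n\phi(\delta)}}{\sqrt{\det(\mathrm{Id}+nB)}} .
$$
The maximum defining $\omega$ may be restricted to $|k-\mu|_\infty\le C$, and hence to boundedly many $k$.

**Method and credit.** We condition a Poisson vector to lie in a lattice coset. The main point is that its probability does not grow by more than a constant factor under small *complex* changes of the means along the coset, however small that probability is.

Tilting and Poissonization are classical. Sign-compatible decompositions and rounding come from integer programming [Gr, CGST]. The uniform bound on weighted projections, reproved below, is known from Stewart [St] and Todd [To]. Bounding Taylor remainders by the degenerating quadratic form follows [Tr].

## 2. Poisson vectors on a coset

Fix a finite set $I$ and a subgroup $K\subset\mathbb Z^I$, with real and complex spans $K_{\mathbb R}$ and $K_{\mathbb C}$. Constants in this section depend only on $I$ and $K$.

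For $\nu\in\mathbb C^I$, put $\pi_\nu(k)=\prod_je^{-\nu_j}\nu_j^{k_j}/k_j!$ if $k\in\mathbb N^I$, and $\pi_\nu(k)=0$ otherwise. Extend $\pi_\nu$ to sets by summation. Throughout this section, $\mathcal C$ is a coset of $K$ in $\mathbb Z^I$, and $\mu\in(0,\infty)^I$ satisfies
$$
\mathcal C-\mu\subset K_{\mathbb R}. \tag{5}
$$

The intersection of $K_{\mathbb R}$ with a closed orthant is a rational polyhedral cone, so it is generated by finitely many nonzero elements of $K$. Let $\mathcal G$ be the union of these generating sets over all orthants, and let $\gamma=1+\sum_{g\in\mathcal G}|g|_\infty$. Every $y\in K_{\mathbb R}$ then has a decomposition without cancellation:
$$
y=\sum_{g\in\mathcal G}\lambda_gg,\qquad\lambda_g\ge0,\qquad |y_j|=\sum_g\lambda_g|g_j|\quad(j\in I). \tag{6}
$$

Call $S\subset I$ *independent* if it contains the support of no nonzero element of $K$. Put
$$
\sigma=\max_{S\text{ independent}}\ \prod_{j\in S}(1+\mu_j)^{1/2},\qquad
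W(k)=\prod_{j:\,\mu_j<1}\mu_j^{k_j},\qquad
\omega=\sup_{k\in\mathcal C\cap\mathbb N^I}W(k),
$$
with $\omega=0$ if $\mathcal C\cap\mathbb N^I$ is empty.

**Lemma 1.** Let $k\in\mathcal C$, and suppose $k_j\ge0$ whenever $\mu_j\le\gamma$. Then there is $k^*\in\mathcal C\cap\mathbb N^I$ with $|k^*-\mu|_\infty\le\gamma$ and $W(k^*)\ge W(k)$.

*Proof.* Decompose $k-\mu$ as in (6), and set $k^*=k-\sum_g\lfloor\lambda_g\rfloor g$. Then $|k^*-\mu|_\infty\le\gamma$, and each $k_j^*$ lies between $k_j$ and $\mu_j$. These two facts give $k^*\ge0$. If $\mu_j<1$, integrality gives $k_j^*\le k_j$. ∎

**Proposition 2.** We have $\pi_\mu(\mathcal C)\ge c\,\omega/\sigma$. Moreover, there is $\varepsilon_0\in(0,1/2)$ such that
$$
|\pi_\nu(\mathcal C)|\le C\omega/\sigma
$$
whenever $\nu\in\mu+K_{\mathbb C}$ and $|\nu_j-\mu_j|\le\varepsilon_0\mu_j$ for all $j$.

*Proof of the lower bound.* Assume $\omega>0$. By Lemma 1, $\omega=W(k^*)$ for some $k^*\in\mathcal C\cap\mathbb N^I$ with $|k^*-\mu|_\infty\le\gamma$.

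Let $S$ attain $\sigma$. It is a maximal independent set. So for each $l\notin S$ there is a nonzero $g^l\in K$ supported in $S\cup\{l\}$. This vector is unique up to scaling and has $g^l_l\ne0$. We choose it depending only on $S$ and $l$. If $j\in S$ and $g^l_j\ne0$, then $(S\cup\{l\})\setminus\{j\}$ is independent, so $\mu_j\ge\mu_l$.

Consider the distinct points
$$
k=k^*+\sum_{l\notin S}m_lg^l\in\mathcal C,\qquad m_l\in\mathbb Z,\quad |m_l|\le c_0\sqrt{\mu_l}.
$$
Fix $c_0$ so small that all of them satisfy $|k_j-k_j^*|\le\sqrt{\mu_j}/(4\gamma)$ for every $j$. There are at least $c\prod_{l\notin S}(1+\mu_l)^{1/2}$ such points. We bound the factors of $\pi_\mu(k)$ separately.

- If $\mu_j\le4\gamma$, then $k_j=k_j^*\le5\gamma$. The $j$-th factor is at least $c\min(1,\mu_j)^{k_j^*}$.
- If $\mu_j>4\gamma$, then $|k_j-\mu_j|\le\min(\mu_j/2,\,C\sqrt{\mu_j})$. By Stirling's formula, the factor is at least $c\mu_j^{-1/2}$.

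Thus $\pi_\mu(k)\ge c\,\omega\prod_{j\in I}(1+\mu_j)^{-1/2}$. Summing over these $k$ proves the bound.

*Proof of the upper bound.* Put $I_0=\{j:\mu_j\le\gamma\}$, $I_1=I\setminus I_0$ and $K_1=K\cap\mathbb Z^{I_1}$. Split $\mathcal C$ into fibres according to the restriction $m$ of $k$ to $I_0$. Only fibres with $m\ge0$ contribute. For these, Lemma 1 gives $\prod_{j\in I_0}\min(1,\mu_j)^{m_j}\le\omega$, and therefore
$$
|\pi_{\nu|I_0}(m)|\le\omega\prod_{j\in I_0}\frac{(2\gamma)^{m_j}}{m_j!}.
$$
The sum of these bounds is at most $C\omega$. Each fibre is a coset $k^0+K_1$ in $\mathbb Z^{I_1}$, so it suffices to prove $|\pi_{\nu|I_1}(k^0+K_1)|\le C/\sigma$.

Let $U\subset(\mathbb R/2\pi\mathbb Z)^{I_1}$ be the annihilator of $K_1$, with its Haar probability measure. By orthogonality of characters,
$$
\pi_{\nu|I_1}(k^0+K_1)=\int_Ue^{-i\theta\cdot k^0}\exp\Big(\sum_{j\in I_1}\nu_j(e^{i\theta_j}-1)\Big)\,d\theta .
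$$
Decompose $\operatorname{Im}\nu\in K_{\mathbb R}$ as in (6). Then $\lambda_g\le\varepsilon_0\mu_j$ for every $j\in\operatorname{supp}g$. The real part of the exponent is
$$
-\sum_{j\in I_1}\operatorname{Re}\nu_j\,(1-\cos\theta_j)-\sum_g\lambda_g\sum_{j\in I_1}g_j\sin\theta_j. \tag{7}
$$
If $\operatorname{supp}g$ meets $I_0$, then $\lambda_g\le\gamma$, so $g$ contributes $O(1)$. Otherwise $g\in K_1$, and we claim that
$$
\Big|\sum_jg_j\sin\theta_j\Big|\le C\sum_{j\in\operatorname{supp}g}(1-\cos\theta_j).
$$
To see this, take $\theta_j\in[-\pi,\pi]$. If $|\theta_j|\ge1/|g|_1$ for some $j\in\operatorname{supp}g$, the sum on the right is bounded below and the claim is clear. If not, then $g\cdot\theta\in2\pi\mathbb Z$ forces $g\cdot\theta=0$, and the claim follows from $|\sin t-t|\le|t|^3$.

For small $\varepsilon_0$, it follows that (7) is at most $C-\frac14\sum_{j\in I_1}\mu_j(1-\cos\theta_j)$.

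Let $S$ attain $\sigma$. No nonzero character supported in $S\cap I_1$ is trivial on $U$. Hence the coordinates $\theta_j$, $j\in S\cap I_1$, are independent and uniform under Haar measure. Keeping only these coordinates in the last bound, we find that the integral has modulus at most $C\prod_{j\in S\cap I_1}\mu_j^{-1/2}\le C/\sigma$. ∎

Let $K^\perp$ be the orthogonal complement of $K_{\mathbb R}$ for the standard scalar product.

**Proposition 3.** Let $N$ have law $\pi_\mu$. Suppose that $\pi_\mu(\mathcal C)>0$ and that all $\mu_j\le T$. There is $\varepsilon_1>0$, depending only on $I$ and $K$, such that on the ball $\{t\in\mathbb C^I:|t|_1<\varepsilon_1\}$,
$$
\mathbb E\big[e^{t\cdot(N-\mu)}\mid N\in\mathcal C\big]=A(t)\,e^{J(t)}.
$$
Here $A$ and $J$ are holomorphic, $|A|\le C$, $A(0)=1$ and $|J|\le CT$. The Taylor series of $J$ has no constant or linear term. For real $t$, its quadratic term is
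$$
\frac12\min_{w\in K^\perp}\sum_j\mu_j(t_j+w_j)^2. \tag{8}
$$

*Proof.* Products and exponentials of vectors are taken coordinatewise. Let $\Pi$ be the projection onto $K^\perp$ that is orthogonal for the scalar product $\sum_j\mu_jy_jy_j'$. Its kernel is $\{y:\mu y\in K_{\mathbb R}\}$.

We first bound $\Pi$ independently of $\mu$. If $y'=\Pi^{\mathsf T}y$, then $y'-y\in K_{\mathbb R}$ and $\sum_jg_jy_j'/\mu_j=0$ for all $g\in K$. Decompose $y'-y$ as in (6). If some $\lambda_g>|y|_\infty$, then $g_jy_j'>0$ throughout $\operatorname{supp}g$, which contradicts the last identity. Hence $|y'|_\infty\le\gamma|y|_\infty$. So $\Pi$ has norm at most $\gamma$ on $\ell^1$, real or complex.

For $|t|_1<\varepsilon_1$ with $\varepsilon_1$ small, the map
$$
z\longmapsto(\mathrm{Id}-\Pi)t-\Pi(e^z-1-z)
$$
is therefore a contraction of a fixed small ball in $\mathbb C^I$. We take this ball so small that $|e^{z_j}-1|\le\varepsilon_0$ on it. The fixed point $z=z(t)$ is holomorphic, being a uniform limit of iterates. It satisfies
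$$
z=(\mathrm{Id}-\Pi)t+O(|t|^2),\qquad z-t\in K^\perp\otimes\mathbb C,\qquad\Pi(e^z-1)=0 .
$$

The last identity says that $\nu=\mu e^z$ lies in $\mu+K_{\mathbb C}$. By (5), $t\cdot(k-\mu)=z\cdot(k-\mu)$ for $k\in\mathcal C$. Consequently
$$
\sum_{k\in\mathcal C}\pi_\mu(k)e^{t\cdot(k-\mu)}=\pi_\nu(\mathcal C)\,e^{J(t)},\qquad J(t)=\sum_j\mu_j(e^{z_j}-1-z_j).
$$
Put $A(t)=\pi_\nu(\mathcal C)/\pi_\mu(\mathcal C)$. Proposition 2 gives $|A|\le C$, and clearly $|J|\le CT$. The Taylor series of $J$ begins with $\frac12\sum_j\mu_j((\mathrm{Id}-\Pi)t)_j^2$, which equals (8). ∎

## 3. Proofs of Theorems B and C

Only finitely many pairs $(I,K)$ will occur for a given $V$, so all constants in this section depend only on $V$.

Suppose $k\in\mathbb N^V$ and $\sum_vk_v\hat v=b$. Then $k$ is supported in the face $F$ of (1), and (1) gives $\prod_v\mu_v^{k_v}=n^ne^{n\phi(\delta)}\prod_vp_v^{k_v}$. Put $X=\sum_vN_v\hat v$. The multinomial formula and Stirling's formula yield
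$$
p(n;x)=\frac{n!\,e^n}{n^n}\,e^{-n\phi(\delta)}\,\mathbb P(X=b),\qquad
\frac{n!\,e^n}{n^n}=\sqrt{2\pi n}\,\big(1+O(1/n)\big). \tag{9}
$$

### 3.1 Proof of Theorem C

Take $I=\{v:\mu_v>0\}$ and
$$
K=\Big\{k\in\mathbb Z^I:\sum k_v\hat v=0\Big\},\qquad
\mathcal C=\Big\{k\in\mathbb Z^I:\sum k_v\hat v=b\Big\}.
$$
If $\mathcal C$ is empty, both sides of the theorem vanish. Otherwise (5) holds, and Proposition 2 gives $\mathbb P(X=b)\asymp\omega/\sigma$.

A set $S\subset I$ is independent exactly when the vectors $\hat v$, $v\in S$, are linearly independent. Expanding in principal minors,
$$
\det(\mathrm{Id}+\Sigma)=\sum_{S\subset I}\det(\hat v\cdot\hat w)_{v,w\in S}\prod_{v\in S}\mu_v\asymp\sigma^2 .
$$
Since $\delta$ is bounded, $u_0^2+|u'|^2\asymp(u_0+u'\cdot\delta)^2+|u'|^2$. So (2) gives $\det(\mathrm{Id}+\Sigma)\asymp n\det(\mathrm{Id}+nB)$. Now (9) proves the estimate. The last assertion of the theorem is Lemma 1. ∎

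### 3.2 Proof of Theorem B

If $\Psi_H=0$, then $\mathbb P(X=b)=0$ and both sides vanish. Assume $\Psi_H>0$. Put $L=\{v:0<\mu_v<T\}$ and
$$
K=\Big\{k\in\mathbb Z^L:\sum k_v\hat v\in\Lambda_H\Big\},\qquad
\mathcal C=\Big\{k\in\mathbb Z^L:\sum k_v\hat v\in b+\Lambda_H\Big\}.
$$
Then $\Psi_H=\mathbb P(N_L\in\mathcal C)$, where $N_L=(N_v)_{v\in L}$. Since all subspaces involved are rational,
$$
K_{\mathbb R}=\Big\{y:\sum y_v\hat v\in\operatorname{span}\Lambda_H\Big\},\qquad
K^\perp=\{(u\cdot\hat v)_{v\in L}:u\perp\Lambda_H\}.
$$
By (1), the vector $(\mu_v)_{v\in L}$ satisfies (5).

**Fourier inversion.** For $\theta\in\mathbb R^h$, define $u(\theta)\in\operatorname{span}\Lambda_H$ by $u(\theta)\cdot f_j=\theta_j$, and put $t_v=u(\theta)\cdot\hat v$. For $v\in H$ we have $t_v=a_v\cdot\theta$, where $a_v\in\mathbb Z^h$ is the coordinate vector of $\hat v$ in the basis $(f_j)$. These vectors generate $\mathbb Z^h$.

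On the event $N_L\in\mathcal C$ we have $X-b\in\Lambda_H$. Hence
$$
\mathbb P(X=b)=\Psi_H\,(2\pi)^{-h}\int_{[-\pi,\pi]^h}\Phi(\theta)\,d\theta, \tag{10}
$$
where
$$
\Phi(\theta)=\exp\Big(\sum_{v\in H}\mu_v(e^{it_v}-1-it_v)\Big)\;
\mathbb E\Big[e^{i\sum_{v\in L}t_v(N_v-\mu_v)}\Bigm|N_L\in\mathcal C\Big].
$$

Write $Q=Q_H$. By the description of $K^\perp$, we have $Q=Q_0+Q_1$ with
$$
Q_0=\sum_{v\in H}\mu_vt_v^2\ge cT|\theta|^2,\qquad
Q_1=\min_{w\in K^\perp}\sum_{v\in L}\mu_v(t_v+w_v)^2\le CT|\theta|^2 .
$$
In particular,
$$
Q\asymp Q_0,\qquad|\theta|^2\le CQ/T. \tag{11}
$$

**Small $\theta$.** Let $|\theta|\le\varepsilon$, where $\varepsilon>0$ is a small constant. Apply Proposition 3 to the conditional expectation. By Cauchy's estimates, the cubic term of $J(it)$ is $O(T|\theta|^3)$, and the remainder after it is $O(T|\theta|^4)$. Expanding the sum over $H$ directly and using (11), we obtain
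$$
\Phi=e^{-Q/2+R_3+R_4}\big(1+A_1+O(|\theta|^2)\big).
$$
Here $A_1$ is linear in $\theta$, $R_3$ is a homogeneous cubic, and
$$
|A_1|\le C|\theta|,\qquad|R_3|\le C|\theta|Q,\qquad|R_4|\le C|\theta|^2Q .
$$
Fix $\varepsilon$ so small that $|R_3|+|R_4|\le Q/4$. Using $|e^z-1-z|\le|z|^2e^{|z|}$ and (11),
$$
\big|\Phi-e^{-Q/2}(1+A_1+R_3)\big|\le C|\theta|^2(1+Q)^2e^{-Q/4}\le\frac CT(1+Q)^3e^{-Q/4}.
$$
The terms containing $A_1$ and $R_3$ are odd and integrate to zero. Outside the ball, $e^{-Q/2}\le e^{-cT}e^{-Q/4}$. Therefore
$$
\int_{|\theta|\le\varepsilon}\Phi\,d\theta=\frac{(2\pi)^{h/2}}{\sqrt{\det Q}}\big(1+O(1/T)\big). \tag{12}
$$

**The remaining $\theta$.** Since the $a_v$ generate $\mathbb Z^h$, compactness gives $\sum_{v\in H}(1-\cos t_v)\ge c$ on the rest of the cube.

Among the sets $S\subset H$ for which $(a_v)_{v\in S}$ is a basis of $\mathbb R^h$, choose one maximizing $\prod_{v\in S}\mu_v$. By (11) and the Cauchy–Binet formula, $\det Q\le C\prod_{v\in S}\mu_v$. Bounding the conditional expectation by $1$, we get
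$$
|\Phi|\le e^{-cT}\exp\Big(-\frac12\sum_{v\in S}\mu_v(1-\cos t_v)\Big).
$$
For $\theta$ uniform on the cube, the angles $t_v$, $v\in S$, are independent and uniform modulo $2\pi$. So this region contributes at most $Ce^{-cT}(\det Q)^{-1/2}$ to the integral. Together with (9), (10), (12) and $T\le n$, this proves the theorem. ∎

**Derivation of (4).** Choose a basis $f'_1,\dots,f'_{d+1}$ of $\Lambda_V$ such that $f_j=d_jf'_j$, $j\le h$, is a basis of $\Lambda_H$, with positive integers $d_j$. Then $\iota=\prod d_j$.

Write the vectors $\hat v$ in this basis. The corresponding matrix $\sum_v\mu_v\hat v\hat v^{\mathsf T}$ has determinant $r^{-2}\det\Sigma$. Its lower right $q\times q$ block is $\bar\Sigma=\sum_{v\notin H}\mu_v\bar v\bar v^{\mathsf T}$, and the Schur complement of this block has determinant $\iota^2\det Q_H$. Hence $\det\Sigma=r^2\iota^2\det Q_H\det\bar\Sigma$, which gives (4).

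## 4. Proof of Theorem A

Constants may now depend on the $p_v$. If $\nu\in[0,\infty)^V$ and $\sum_v\nu_v\hat v=(n,x)$, then, with $F$ ranging over the facets of $P$,
$$
\operatorname{dist}(x,\partial(nP))=\min_F\sum_v\nu_v\operatorname{dist}(v,\operatorname{aff}F)\asymp\min_F\max_{v\notin F}\nu_v. \tag{13}
$$

### 4.1 The error bound

At an interior point, write $u=(u_0,s)$ in (1). Then $\mu_v\asymp ne^{-D_s(v)}$. Since $\alpha(s)=\max_F\min_{v\notin F}D_s(v)$, formula (13) gives $\operatorname{dist}(\delta,\partial P)\asymp e^{-\alpha(s)}$. Thus
$$
T:=\min\{\mu_v:D_s(v)\le\beta(s)\}\ge cne^{-\beta(s)}\ge cn\operatorname{dist}(\delta,\partial P)^\eta .
$$
If $T\ge1$, the set $H=\{v:\mu_v\ge T\}$ has $\Lambda_H=\Lambda_V$. So $\Theta_H=1$, and (4) proves part 1. If $T<1$, part 1 follows from $0\le p/G\le C$, which is a consequence of Theorem C. The "if" direction of part 2 follows from part 1.

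Trojan's exponent is chosen so that $\mu_v/n\ge c\operatorname{dist}(\delta,\partial P)^{\eta_0}$ for all $v$ and all $\delta$ in the interior of $P$ [Tr, Theorem 2.2]. By the estimates above and homogeneity, this forces $\beta(s)\le\max_vD_s(v)\le\eta_0\alpha(s)$. Hence $\eta\le\eta_0$.

### 4.2 Limits of $p/G$

Fix $s\ne0$, write $\beta=\beta(s)$, and put
$$
H=\{v:D_s(v)<\beta\},\qquad M=\{v:D_s(v)=\beta\}.
$$
Then $H\ne\emptyset$ and $\Lambda_H\ne\Lambda_{H\cup M}=\Lambda_V$.

Fix also $u\in\mathbb R^{d+1}$ and put $c_v=p_ve^{u\cdot\hat v}$. For every large $n$, choose $\tau_n\ge0$ so that the numbers
$$
m_v=c_ve^{\tau_n(\beta-D_s(v))}
$$
sum to $n$. Then $\tau_n\to\infty$. So $m_v\to\infty$ on $H$, $m_v=c_v$ on $M$, and $m_v\to0$ elsewhere.

**Lemma 4.** Suppose $y\in\Lambda_V$ and $y-\sum_{v\in M}c_v\hat v\in\operatorname{span}\Lambda_H$. For all large $n$ there is an interior point $(n,x_n)=\sum_v\nu_v\hat v$ with $\nu_v=m_v+O(1)$ on $H$, $\nu_v=c_v$ on $M$, and $\nu_v=0$ elsewhere. Along these points,
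$$
\frac{p(n;x_n)}{G(n,x_n)}\longrightarrow
\iota\sqrt{\det\Big(2\pi\sum_{v\in M}c_v\bar v\bar v^{\mathsf T}\Big)}\;
\mathbb P\Big(\sum_{v\in M}Y_v\hat v\in y+\Lambda_H\Big), \tag{14}
$$
where the $Y_v$ are independent Poisson variables with means $c_v$.

*Proof.* Write $y=\sum_Mc_v\hat v+\sum_Hz_v\hat v$ with real $z_v$. For $v\in H$, choose $\nu_v\in z_v+\mathbb Z$ with $\nu_v=m_v+O(1)$, and define the other $\nu_v$ as stated. Then $\sum_v\nu_v$ is an integer equal to $n+O(1)$. Changing one $\nu_v$, $v\in H$, by a bounded integer makes this sum $n$.

The resulting point lies in $y+\Lambda_H$. It is interior for large $n$, because $\nu$ is then positive on $H\cup M$. Let $\mu$ be the vector (1) for this point.

Put $\mathrm{KL}(a,a')=\sum_v\big(a_v\log(a_v/a_v')-a_v+a_v'\big)$. The inequality $\log t\le t-1$ gives
$$
\sum_v\big(\sqrt{a_v}-\sqrt{a_v'}\big)^2\le\mathrm{KL}(a,a')\le\sum_v\frac{(a_v-a_v')^2}{a_v'}.
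$$
Now $\log(\mu_v/m_v)$ is linear in $\hat v$, and $\sum_v(\nu_v-\mu_v)\hat v=0$. Hence $\mathrm{KL}(\nu,m)=\mathrm{KL}(\nu,\mu)+\mathrm{KL}(\mu,m)$, and so
$$
\sum_v\big(\sqrt{\mu_v}-\sqrt{m_v}\big)^2\le\mathrm{KL}(\nu,m)\le\sum_{v\in H}\frac C{m_v}+\sum_{v\notin H\cup M}m_v\longrightarrow0 .
$$
Thus $\mu_v\to\infty$ on $H$, $\mu_v\to c_v$ on $M$, and $\mu_v\to0$ elsewhere.

Apply (4) with $T=\min_{v\in H}\mu_v$. For a fixed class modulo $\Lambda_H$, the factor $\Theta_H$ is continuous in $(\mu_v)_{v\notin H}\in[0,\infty)^{V\setminus H}$. This gives (14). ∎

To finish part 2, it suffices to find, for every $R$, interior points defined for all large $n$ such that $\operatorname{dist}(x_n,\partial(nP))\ge Rn^{1-1/\eta}$ and $p/G$ has a limit different from $1$.

### 4.3 Sharpness when $\eta=1$

Let $s$ be an outer normal to a facet $F$. Then $\beta(s)=\alpha(s)$ is the least positive depth. So $H=V\cap F$ and $q=1$. All $v\in M$ have the same image $\bar v$. This image generates $\mathbb Z$, so we may take it to be $1$.

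Given $\ell$, choose $u=(u_0,0)$ with $\sum_Mc_v=\ell$. Lemma 4 applies to each of the $\iota$ classes of $\Lambda_V/\Lambda_H$ whose image in $\mathbb Z$ is $\ell$. The corresponding probabilities in (14) sum to $e^{-\ell}\ell^\ell/\ell!$. By Stirling's inequality, the average of the $\iota$ limits is
$$
\sqrt{2\pi\ell}\;\frac{e^{-\ell}\ell^\ell}{\ell!}\le e^{-1/(12\ell+1)}.
$$
So one of the limits is at most $1-c/\ell$. By (13), $\operatorname{dist}(x_n,\partial(nP))\asymp\ell$ for large $n$, with constants independent of $\ell$. This proves part 3, and part 2 for $\eta=1$.

### 4.4 Sharpness when $\eta>1$

Let $s$ attain $\eta$, and write $\alpha=\alpha(s)<\beta$. We claim that every nonzero $u=(u_0,u')\perp\Lambda_H$ satisfies $u\cdot\hat v>0$ for some $v\in M$.

Suppose not. For small $\varepsilon>0$, the affine function $D_s(v)-\varepsilon u\cdot\hat v$ agrees with $D_s$ on $H$ and exceeds $\max_HD_s$ on $V\setminus H$. Its minimum is $0$, so it equals $D_{s'}$ for $s'=s+\varepsilon u'$. Since $\alpha\le\max_HD_s$, we have $\alpha(s')=\alpha$. On the other hand, every $v\in V_{s'}(\beta)$ satisfies $u\cdot\hat v=0$, so $\beta(s')>\beta$. This contradicts the choice of $s$ and proves the claim.

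By the claim, $\sum_{v\in M}p_ve^{u\cdot\hat v}$ attains its minimum over $u\perp\Lambda_H$, say at $u^*$. At this point, $\sum_Mp_ve^{u^*\cdot\hat v}\hat v\in\operatorname{span}\Lambda_H$. So for every $\kappa>0$, Lemma 4 applies with $c_v=\kappa p_ve^{u^*\cdot\hat v}$ and $y=0$. The limit (14) has the form
$$
f(\kappa)=C_*\,\kappa^{q/2}\;\mathbb P\Big(\sum_{v\in M}Y_v\hat v\in\Lambda_H\Big),
$$
where $C_*$ is independent of $\kappa$, and $C_*=\iota$ if $q=0$.

The probability is an entire function of $\kappa$ that equals $1$ at $0$. Hence $f$ is real analytic on $(0,\infty)$. Moreover, $f(0+)=0$ if $q>0$, and $f(0+)=\iota\ge2$ if $q=0$. Therefore $f(\kappa)\ne1$ for arbitrarily large $\kappa$.

Finally, every facet misses some step of depth at most $\alpha$, and $n\le C\kappa e^{\tau_n\beta}$. By (13), for large $n$,
$$
\operatorname{dist}(x_n,\partial(nP))\ge c\kappa e^{\tau_n(\beta-\alpha)}\ge c\,\kappa^{1/\eta}n^{1-1/\eta},
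$$
with $c$ independent of $\kappa$. This completes the proof of Theorem A. ∎

## 5. Examples

**The simple random walk.** Here $V=\{\pm e_1,\dots,\pm e_d\}$ and $r=2$. A set $V_s(t)$ that lies in no facet contains a pair $\pm e_j$. The half-space defining it then contains $0$, and hence at least one of $\pm e_l$ for every $l$. Since $(1,e_l)+(1,-e_l)=(1,e_j)+(1,-e_j)$, such a set generates $\Lambda_V$. Thus $\eta=1$.

For $|x|_1<n$, put $\rho_j=\sqrt{x_j^2+t^2}$, where $t>0$ is determined by $\sum_j\rho_j=n$. Then $\mu_{\pm e_j}=(\rho_j\pm x_j)/2$ solves (1), and $\det\Sigma=t^2\big(\prod_j\rho_j\big)\sum_j\rho_j^{-1}$. For all $|x|_1<n$ with $|x|_1\equiv n\pmod2$, Theorem A gives
$$
p(n;x)=\frac{2\sqrt n}{(2\pi)^{d/2}\,t\,\sqrt{\big(\prod_j\rho_j\big)\sum_j\rho_j^{-1}}}
\Big(\frac n{dt}\Big)^n\prod_j\Big(\frac t{\rho_j+|x_j|}\Big)^{|x_j|}
\Big(1+O\Big(\frac1{n-|x|_1}\Big)\Big).
$$
The order of the error is optimal in every dimension, by part 3.

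**The triangular lattice.** For $V=\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$, a set $V_s(t)$ that lies in no facet contains three consecutive vertices of the hexagon. These generate $\Lambda_V=\mathbb Z^3$, so again $\eta=1$.

**A parity correction.** Let $V=\{-1,1,2\}$. The depths are proportional to $0,2,3$ for $s<0$ and to $0,1,3$ for $s>0$. Hence $\eta=3/2$, and the layer has width $n^{1/3}$.

Let $k=n+x\to\infty$ with $k=o(n)$. Then $\mu_1\sim k/2$ and $\mu_2\asymp k^{3/2}n^{-1/2}$. Formula (4) with $T=\mu_1$ gives
$$
p(n;x)=G(n,x)\big(1+(-1)^ke^{-2\mu_2}\big)\big(1+O(1/k)\big).
$$
This remains an asymptotic equivalence for odd $k=o(n^{1/3})$, where the middle factor tends to zero.

**A Bessel correction.** Let $V=\{(0,-1),(0,0),(1,1),(-1,1)\}$ and $x=(0,k-n)$, with $k\to\infty$ and $k=o(n)$. Then $\mu_{(0,0)}\sim k$, and $\lambda:=\mu_{(1,1)}=\mu_{(-1,1)}\asymp k^2/n$. Formula (4) with $T=\mu_{(0,0)}$ gives
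$$
p(n;x)=G(n,x)\,\sqrt{4\pi\lambda}\;e^{-2\lambda}I_0(2\lambda)\,\big(1+O(1/k)\big),
$$
where $I_0$ is the modified Bessel function.
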